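# THE EXACT RATE OF NORMAL APPROXIMATION FOR ESTIMATORS OF THE PARAMETERS IN GARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

Berkes and Horváth (2004) proved that a large class of quasi-likelihood estimators for stationary GARCH$(p,q)$ sequences is asymptotically normal. We study the rate in their theorem. Under second moment conditions on the score and its derivatives, the law of the estimator is within $O(n^{-1/2})$ of the law of a mean of independent vectors, uniformly over convex sets, apart from an explicit term caused by the initial values. This yields matching upper and lower bounds for the distance to normality. No density is needed, and the parameter may be arbitrarily close to the boundary of stationarity. For the Gaussian quasi-likelihood, the rate is $O(n^{-1/2})$ if and only if the innovations have six moments and the relative error of the initial volatility is integrable. The second condition can fail even for normal innovations.

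**1. Introduction.** Let $p,q\ge1$ and let $\{\varepsilon_k\}$ be independent, identically distributed random variables. The GARCH$(p,q)$ equations of Bollerslev (1986) are

$$y_k=\sigma_k\varepsilon_k,\tag{1.1}$$

$$\sigma_k^2=\omega+\sum_{1\le i\le p}\alpha_iy_{k-i}^2+\sum_{1\le j\le q}\beta_j\sigma_{k-j}^2 .\tag{1.2}$$

We assume that

$$E|\varepsilon_0|^{\kappa}<\infty\text{ for some }\kappa>0,\text{ and }\varepsilon_0^2\text{ is not a.s. constant.}\tag{1.3}$$

The vector $\mathbf z_k=(\sigma_k^2,\dots,\sigma_{k-q+1}^2,y_{k-1}^2,\dots,y_{k-p+1}^2)^T$ satisfies $\mathbf z_{k+1}=A_k\mathbf z_k+(\omega,0,\dots,0)^T$, where the entries of $A_k$ are affine in $\varepsilon_k^2$. By Bougerol and Picard (1992), a stationary solution exists exactly when

$$\gamma_L=\inf_n n^{-1}E\log\|A_n\cdots A_1\|<0 .\tag{1.4}$$

We work with this solution. Let $U$ be any compact set of vectors $\mathbf u=(x,s_1,\dots,s_p,t_1,\dots,t_q)$ with $x>0$, $s_i\ge0$, $t_j\ge0$ and $\sum t_j<1$. We require that

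$$\boldsymbol\theta=(\omega,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)\text{ is an interior point of }U,\tag{1.5}$$

$$\mathcal A(z)=\sum\alpha_iz^i\text{ and }\mathcal B(z)=1-\sum\beta_jz^j\text{ have no common zero.}\tag{1.6}$$

Define $c_0(\mathbf u)=x/(1-\sum t_j)$ and $\sum_{i\ge1}c_i(\mathbf u)z^i=\sum s_iz^i/(1-\sum t_jz^j)$. We observe $y_{1-r},\dots,y_n$, and the first $r\ge0$ values are used only to start the recursion. Put

$$w_k(\mathbf u)=c_0(\mathbf u)+\sum_{i\ge1}c_i(\mathbf u)y_{k-i}^2,\qquad \hat w_k(\mathbf u)=c_0(\mathbf u)+\sum_{1\le i<k+r}c_i(\mathbf u)y_{k-i}^2,$$

so that $w_k(\boldsymbol\theta)=\sigma_k^2$. Given a positive Borel function $h$, let $\hat{\boldsymbol\theta}_n$ be a measurable maximizer over $U$ of

$$\hat L_n(\mathbf u)=\frac1n\sum_{1\le k\le n}\log\{\hat w_k^{-1/2}(\mathbf u)\,h(y_k\hat w_k^{-1/2}(\mathbf u))\}.$$

The case $r=1$ is the estimator of Berkes and Horváth (2004). We allow that

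$$\text{either }r\text{ is fixed, or }r=r_n\text{ and }r_n/\log n\to\infty.\tag{1.7}$$

For the normal density $h$, asymptotic normality was proved by Lee and Hansen (1994), Lumsdaine (1996), Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004). General $h$ is the subject of Theorem 1.2 of Berkes and Horváth (2004); see also Fan, Qi and Xiu (2014). Chan and Ng (2009) and Francq and Zakoïan (2012) treat nonstationary models. These results give no rate. Higher order expansions and bootstrap refinements for the Gaussian estimator were studied by Linton (1997), Corradi and Iglesias (2008) and Jeong (2017).

Berry–Esseen bounds for estimators based on independent data go back to Pfanzagl (1971), and Shao and Zhang (2022) obtained them over convex sets. Hervé, Ledoux and Patilea (2012) proved the rate $n^{-1/2}$ for a scalar parameter of a geometrically ergodic Markov chain, under moment conditions of order greater than three. Real valued sums of functions of GARCH sequences were treated by Hörmann (2008) and, with the optimal rate, by Jirak (2016). We know of no earlier result that determines the order of the error for GARCH estimators.

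Let $G(y,z)=z+\log h(ye^z)$. We assume that the derivatives $G_j=\partial^jG/\partial z^j$, $j\le3$, exist. We also assume that there are $\nu\ge0$ and a function $H\ge1$ with $EH(\varepsilon_0)<\infty$ such that

$$|G_j(y,z)|\le H(y)e^{\nu|z|},\qquad j=1,2,3,\tag{1.8}$$

$$G(y,z)-G(y,0)\le H(y)(1+|z|).\tag{1.9}$$

With $\xi_k=G_1(\varepsilon_k,0)$, our last conditions are

$$E\{G(\varepsilon_0,z)-G(\varepsilon_0,0)\}<0\quad\text{for }z\ne0,\tag{1.10}$$

$$0<E\xi_0^2<\infty,\qquad EG_2(\varepsilon_0,0)\ne0.\tag{1.11}$$

Conditions (1.1)–(1.11) are in force throughout. By (1.8) and (1.10), $E\xi_0=0$. Let $w_k'$ denote the gradient of $w_k$ and put

$$X_k=\frac{w_k'(\boldsymbol\theta)}{w_k(\boldsymbol\theta)},\quad \mathbf A=EX_0X_0^T,\quad \zeta_k=\frac{2\xi_k\mathbf A^{-1}X_k}{EG_2(\varepsilon_0,0)},\quad \tau^2=\frac{E\xi_0^2}{(EG_2(\varepsilon_0,0))^2}.$$

With $C$ running through the convex Borel subsets of $\mathbb R^{p+q+1}$, we study

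$$\Delta_n=\sup_C\big|P\{n^{1/2}(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\in C\}-P\{\mathbf N(\mathbf 0,4\tau^2\mathbf A^{-1})\in C\}\big|.$$

Let $R=\sigma_1/\hat w_1^{1/2}(\boldsymbol\theta)\ge1$ and

$$\lambda_n=E\{H(\varepsilon_0)\min(1,H(\varepsilon_0)/n)\},\qquad \iota(t)=E\min(1,R^\nu/t),\qquad\iota_n=\iota(n^{1/2}).$$

Then $1/n\le\lambda_n\to0$ and $n^{-1/2}\le\iota_n\to0$. If $EH^2(\varepsilon_0)<\infty$, then $\lambda_n=O(1/n)$. The term $\iota_n$ measures the effect of the initial values. It is $O(n^{-1/2})$ if $r_n/\log n\to\infty$ (see Lemma 3.4), or if $r$ is fixed and $ER^\nu<\infty$.

Below, $K$ and $c$ are positive constants that do not depend on $n$. We write $a_n\asymp b_n$ if $c\le a_n/b_n\le K$ for large $n$.

THEOREM 1.1. *For every $\eta>0$ we have $P\{|\hat{\boldsymbol\theta}_n-\boldsymbol\theta|>\eta\}=O(\lambda_n+\iota(n))$.*

The next result removes both the nonlinearity and the dependence. It needs no third moment.

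THEOREM 1.2. *Let $\zeta_1^*,\zeta_2^*,\dots$ be independent copies of $\zeta_0$. Then*

$$\sup_C\Big|P\{\hat{\boldsymbol\theta}_n-\boldsymbol\theta\in C\}-P\Big\{\frac1n\sum_{1\le k\le n}\zeta_k^*\in C\Big\}\Big|\le K(\lambda_n^{1/2}+\iota_n).$$

Let $e_k=\xi_k/(E\xi_0^2)^{1/2}$ and

$$\delta_n=Ee_0^2I\{|e_0|>n^{1/2}\}+n^{-1/2}\big|Ee_0^3I\{|e_0|\le n^{1/2}\}\big|+n^{-1}Ee_0^4I\{|e_0|\le n^{1/2}\}.$$

This quantity governs the rate for sums of independent variables; see Rozovskii (1978), Hall (1982) and Hall and Barbour (1984).

THEOREM 1.3. *We have $\Delta_n\le K(\delta_n+\lambda_n^{1/2}+\iota_n)$. If $EH^2(\varepsilon_0)<\infty$ and $\iota_n=O(n^{-1/2})$, then*

$$\Delta_n+n^{-1/2}\asymp\delta_n+n^{-1/2}.$$

In the latter case $\Delta_n=O(n^{-1/2})$ whenever $E|\xi_0|^3<\infty$. For $0<a<1$, we have $\Delta_n=O(n^{-a/2})$ if and only if $P\{|\xi_0|>x\}=O(x^{-2-a})$.

For the Gaussian quasi-likelihood we also find the order when the initial values dominate.

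THEOREM 1.4. *Let $h$ be the standard normal density, $E\varepsilon_0^2=1$ and $E\varepsilon_0^4<\infty$. Then*

$$\Delta_n+n^{-1/2}\asymp E\{\varepsilon_0^4\min(1,n^{-1/2}\varepsilon_0^2)\}+E\min(1,n^{-1/2}R^2).$$

*If $E(\varepsilon_0^2-1)^3\neq0$, the value $+\infty$ being allowed, the term $n^{-1/2}$ on the left can be omitted. For fixed $r$, we have $\Delta_n=O(n^{-1/2})$ if and only if $E\varepsilon_0^6<\infty$ and $ER^2<\infty$.*

REMARK 1.1. The hypotheses of Theorem 1.2 of Berkes and Horváth (2004) imply all of ours except (1.9). That condition holds, after enlarging $H$, if $h$ is bounded and $E|\log h(\varepsilon_0)|<\infty$. It is used only for Theorem 1.1. Without it, the upper bounds in Theorems 1.2 and 1.3 hold with an extra term $P\{|\hat{\boldsymbol\theta}_n-\boldsymbol\theta|>\eta\}$ for some $\eta>0$. Their consistency theorem makes this term tend to zero, so our bound contains their normal limit. We do not need their condition on $P\{\varepsilon_0^2\le t\}$ as $t\to0$.

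REMARK 1.2. The constants depend on $\boldsymbol\theta$, $U$, $h$, the law of $\varepsilon_0$ and the choice in (1.7). For general $h$ we do not determine the exact order when $EH^2(\varepsilon_0)=\infty$ or when $\iota_n$ is of larger order than $n^{-1/2}$.

**2. Examples.**

EXAMPLE 2.1. For the standard normal density, $G_1(y,z)=1-y^2e^{2z}$. If $E\varepsilon_0^2=1$ and $E\varepsilon_0^4<\infty$, then (1.8)–(1.11) hold with $\nu=2$ and $H(y)=4(1+y^2)$, and $EH^2(\varepsilon_0)<\infty$. Hence the error in Theorem 1.2 is $O(n^{-1/2})$ if $Ey_0^2<\infty$ or $r_n/\log n\to\infty$, however slowly $\Delta_n$ tends to zero.

EXAMPLE 2.2. In Example 2.1, let $\varepsilon_0$ be standard normal and $p=q=r=1$. Let $\kappa_0>0$ solve $E(\alpha_1\varepsilon_0^2+\beta_1)^{\kappa_0}=1$. By the Kesten–Goldie theorem [Goldie (1991)], $P\{\sigma_0^2>x\}\sim cx^{-\kappa_0}$. Since

$$R^2=\frac{\omega+\alpha_1y_0^2+\beta_1\sigma_0^2}{\omega/(1-\beta_1)+\alpha_1y_0^2}$$

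lies between two constant multiples of $1+\min(\sigma_0^2,\varepsilon_0^{-2})$, we get $P\{R^2>x\}\asymp x^{-\kappa_0-1/2}$. Theorem 1.4 gives

$$\Delta_n\asymp\begin{cases}n^{-1/2},&\kappa_0>1/2,\\ n^{-1/2}\log n,&\kappa_0=1/2,\\ n^{-(1+2\kappa_0)/4},&\kappa_0<1/2.\end{cases}$$

The last case occurs near the boundary $\gamma_L=0$. Thus the Berry–Esseen rate can fail even with a correctly specified normal density. Taking $r_n=\lceil(\log n)^2\rceil$ restores it.

EXAMPLE 2.3. Let $h(y)=e^{-|y|}/2$, $E|\varepsilon_0|=1$ and $E\varepsilon_0^2<\infty$. We may take $\nu=1$ and $H(y)=1+|y|$, and $\xi_0=1-|\varepsilon_0|$ is bounded above. Suppose that $E|y_0|<\infty$ or $r_n/\log n\to\infty$. By Theorem 1.3, $\Delta_n=O(n^{-1/2})$ if and only if $E|\varepsilon_0|^3<\infty$.

EXAMPLE 2.4. Let $h(y)$ be proportional to $(1+|y|)^{-\vartheta}$, with $E\{|\varepsilon_0|/(1+|\varepsilon_0|)\}=1/\vartheta$. Then $G$ is strictly concave in $z$ for $y\neq0$, and $G_1,G_2,G_3$ are bounded. So $\nu=0$, and $\Delta_n=O(n^{-1/2})$ under (1.1)–(1.7) alone. The same is true of the likelihood estimator for Student innovations with any known number of degrees of freedom.

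**3. Preliminary results.** Let $P_k=F(\varepsilon_{k-1},\varepsilon_{k-2},\dots)$. As in Wu (2005), define $P_k^{[j]}$ by keeping $\varepsilon_{k-1},\dots,\varepsilon_{k-j}$ and taking the earlier innovations from an independent copy of the sequence. We call $P_k$ *regular* if $\|P_0\|_4<\infty$ and $\|P_0-P_0^{[j]}\|_4\to0$ geometrically fast.

By Cauchy's estimates, there is $\rho_0<1$ such that $c_i$ and its derivatives up to order three are $O(\rho_0^i)$, uniformly on the convex hull of $U$. Fix $\rho\in(\rho_0,1)$ and put

$$\Lambda_k=3+\sum_{i\ge1}\rho^iy_{k-i}^2,\qquad\Lambda_k^*=\rho^{k+r}\Lambda_{1-r},\qquad U_\eta=\{\mathbf u:|\mathbf u-\boldsymbol\theta|\le\eta\},$$

$$\ell_k=\tfrac12\log(\sigma_k^2/w_k),\qquad\hat\ell_k=\tfrac12\log(\sigma_k^2/\hat w_k).$$

Up to a term free of $\mathbf u$, $\hat L_n(\mathbf u)$ equals $n^{-1}\sum G(\varepsilon_k,\hat\ell_k(\mathbf u))$. The first two lemmas adapt arguments of Berkes, Horváth and Kokoszka (2003) to our hypotheses.

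LEMMA 3.1. (i) *There is $0<\mu\le1/4$ such that $\Lambda_k^\mu$ is regular. Each $\ell_k(\mathbf u)$ is regular, and for $\mathbf u,\mathbf v\in U$,*

$$|\hat\ell_k(\mathbf u)-\ell_k(\mathbf v)|\le K\{|\mathbf u-\mathbf v|^\mu\Lambda_k^\mu+(\Lambda_k^*)^\mu\}.\tag{3.1}$$

(ii) *On some $U_{\eta_0}$, the derivatives of $\ell_k$ of order $j=1,2,3$ are bounded by $K(\log\Lambda_k)^j$, and*

$$|\hat\ell_k'|\le K\min(\log\Lambda_k,k+r),\qquad|\hat\ell_k-\ell_k|+|\hat\ell_k'-\ell_k'|\le K\min(1,\Lambda_k^*)\log\Lambda_k.\tag{3.2}$$

(iii) *The sequences $X_k$, $X_kX_k^T$ and $\ell_k''(\boldsymbol\theta)$ are regular.*

PROOF. (i) By (1.4), $E\log\|A_m\cdots A_1\|<0$ for some $m$. By (1.3), $E\|A_m\cdots A_1\|^{4\mu}<1$ and $E|\varepsilon_0|^{8\mu}<\infty$ for small $\mu$. Iterating the recursion for $\mathbf z_k$ shows that $E\sigma_0^{8\mu}<\infty$ and that $E|\sigma_0^2-(\sigma_0^2)^{[j]}|^{4\mu}$ decays geometrically. Both properties pass from $\sigma_k^2$ to any series $d_0+\sum d_iy_{k-i}^2$ with $d_i=O(\rho^i)$. On $U$ we have

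$$c\le\hat w_k\le w_k\le K\Lambda_k,\quad|w_k(\mathbf u)-w_k(\mathbf v)|\le K|\mathbf u-\mathbf v|\Lambda_k,\quad|w_k-\hat w_k|+|w_k'-\hat w_k'|\le K\Lambda_k^*.\tag{3.3}$$

Now (i) follows from $|a^\mu-b^\mu|\le|a-b|^\mu$ and $\log(1+t)\le Kt^\mu$.

(ii) Take $U_{\eta_0}$ in the interior of $U$. For $i\ge1$, $c_i$ is a polynomial of degree at most $i$ with nonnegative coefficients. So its derivatives of order $j$ are at most $Ki^jc_i$ on $U_{\eta_0}$.

Split the differentiated series at $N=\lceil K\log\Lambda_k\rceil$. The terms with $i>N$ contribute at most $K(\rho_0/\rho)^N\Lambda_k\le K$. Hence the derivatives of $w_k$ of order $j$ are bounded by $KN^jw_k$. The same holds for $\hat w_k$, where also $|\hat w_k'|\le K(k+r)\hat w_k$. Together with (3.3), this gives (ii).

(iii) The entries are polynomials in the ratios of derivatives of $w_k$ to $w_k$. These ratios have all moments by the proof of (ii). By the proof of (i), the coupling changes them by a geometrically small amount outside an event of geometrically small probability. Hölder's inequality completes the proof. □

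Since $\ell_k(\boldsymbol\theta)=0$, we have $|\ell_k|\le K\eta\log\Lambda_k$ on $U_\eta$ for $\eta\le\eta_0$. Thus, for small $\eta$,

$$e^{\nu|\ell_k(\mathbf u)|}(\log\Lambda_k)^3\le K\Lambda_k^\mu,\qquad\mathbf u\in U_\eta.\tag{3.4}$$

LEMMA 3.2. *If $\mathbf u\in U$ and $\ell_0(\mathbf u)=0$ a.s., then $\mathbf u=\boldsymbol\theta$. The matrix $\mathbf A$ is nonsingular.*

PROOF. If $d_i=O(\rho^i)$ and $d_0+\sum d_iy_{-i}^2=0$ a.s., then all $d_i$ vanish. Otherwise, for the first $i\ge1$ with $d_i\neq0$, $\varepsilon_{-i}^2$ would be a function of earlier innovations, contrary to (1.3).

So $\ell_0(\mathbf u)=0$ implies $\sum s_iz^i/(1-\sum t_jz^j)=\mathcal A/\mathcal B$ and $c_0(\mathbf u)=c_0(\boldsymbol\theta)$. By (1.6) and $\deg\mathcal B=q$, this forces $\mathbf u=\boldsymbol\theta$.

If $\mathbf v^TX_0=0$ a.s. and a dot denotes differentiation in the direction $\mathbf v$, then likewise $\dot{\mathcal A}\mathcal B=\mathcal A\dot{\mathcal B}$ and $\dot c_0=0$. Thus $\mathcal B$ divides $\dot{\mathcal B}$. Since $\dot{\mathcal B}(0)=0$, we get $\dot{\mathcal B}=0$, then $\dot{\mathcal A}=0$, and so $\mathbf v=\mathbf 0$. □

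LEMMA 3.3. *Let $P_k$ be regular, $|\varphi(y,0)|\le KH(y)$ and $|\varphi(y,z)-\varphi(y,z')|\le KH(y)|z-z'|$. For any interval $I\subset[1,n]$, the variable*

$$V=n^{-1}\sum_{k\in I}\{\varphi(\varepsilon_k,P_k)-E\varphi(\varepsilon_0,P_0)\}$$

*satisfies $E\min(|V|^2,|V|)\le K\lambda_n$. If $EH^2(\varepsilon_0)<\infty$, then $E|V|^2\le K/n$.*

PROOF. Write $V=V'+V''$, centering separately the parts with $H(\varepsilon_k)\le n$ and $H(\varepsilon_k)>n$. Then $E|V''|\le K\lambda_n$.

Replacing $P_j$ by $P_j^{[j-1]}$ makes the $j$th truncated term independent of the term with index zero. Their covariance is therefore at most $EH^2(\varepsilon_0)I\{H(\varepsilon_0)\le n\}$ times a geometrically small factor. Hence $E|V'|^2\le K\lambda_n$. Finally, $\min(|V|^2,|V|)\le4|V'|^2+2|V''|$. The last claim follows in the same way without truncation. □

To describe the effect of the initial values, let

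$$B_k=\sup_{U_\eta}\big\{|G(\varepsilon_k,\hat\ell_k)-G(\varepsilon_k,\ell_k)|+|G_1(\varepsilon_k,\hat\ell_k)\hat\ell_k'-G_1(\varepsilon_k,\ell_k)\ell_k'|\big\},$$

$$B=\sum_{k\ge1}B_k,\qquad B^*=\sum_{k\ge1}H(\varepsilon_k)(\Lambda_k\Lambda_k^*)^\mu .$$

The $k$th term of $B^*$ has expectation at most $K\rho^{\mu(k+r)}$.

LEMMA 3.4. *If $\eta$ is small enough, then $E\min(1,B/t)\le K\iota(t)$ for $1\le t\le n$, and $P\{\sum_{k>n/2}B_k>1\}=O(1/n)$. If $r_n/\log n\to\infty$, then $R\le K$ and $B\le KB^*$ outside an event of probability $O(1/n)$.*

PROOF. For any constant $K_1$, the mean value theorem, (1.8) and Lemma 3.1(ii) show that, for small $\eta$,

$$B_k\le KH(\varepsilon_k)(\Lambda_k\Lambda_k^*)^\mu\qquad\text{whenever }\hat\ell_k(\boldsymbol\theta)\le K_1.\tag{3.5}$$

By (3.3), this applies to all $k\ge j$ if $\Lambda_j^*\le1$, and $P\{\Lambda_j^*>1\}\le K\rho^{4\mu(j+r)}$. Taking $j=\lfloor n/2\rfloor$ proves the second claim. Taking $j=1$ proves the remaining claims when $r_n/\log n\to\infty$, because $\iota(t)\ge1/t$.

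Now let $r$ be fixed. Let $z_0\in(0,1)$ solve $\sum\beta_jz_0^{-j}=1$. All $c_i(\boldsymbol\theta)$ are positive, and for $i>\max(p,q)$ the number $c_i(\boldsymbol\theta)z_0^{-i}$ is a convex combination of its $q$ predecessors. Thus $c_i(\boldsymbol\theta)\asymp z_0^i$. With $d_k=\sigma_k^2-\hat w_k(\boldsymbol\theta)$, it follows for $1\le j<k$ that

$$d_k\le Kz_0^{k-j}d_j,\qquad\hat w_k(\boldsymbol\theta)\ge cz_0^{k-1}\hat w_1(\boldsymbol\theta),\qquad\hat w_k(\boldsymbol\theta)\ge cz_0^{k-j}\varepsilon_j^2d_j.$$

Choose $a>0$ with $P\{|\varepsilon_0|>a\}>0$ and let $k_*=\min\{j\ge1:|\varepsilon_j|>a\}$. Then $\sigma_k^2/\hat w_k(\boldsymbol\theta)$ is at most $KR^2$ for all $k$, and at most $K$ for $k>k_*$. So (3.5) covers $k>k_*$.

For $k\le k_*$, subtract $G(\varepsilon_k,0)$ from both values of $G$ in $B_k$ and bound the terms with and without hats separately. By (3.2), $e^{\nu|\hat\ell_k|}\le KR^\nu e^{K\eta k}$ and $|\hat\ell_k'|\le Kk$ on $U_\eta$. Also $|\hat\ell_k|\le K\log\Lambda_k$ and $|G(y,z)-G(y,0)|\le KH(y)(e^{\nu|z|}+|z|)$. Therefore

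$$B\le KB^*+K\sum_{k\le k_*}H(\varepsilon_k)\Lambda_k^\mu+KR^\nu\sum_{k\le k_*}H(\varepsilon_k)ke^{K\eta k}.$$

The event $\{k_*\ge k\}$ is determined by $\varepsilon_1,\dots,\varepsilon_{k-1}$ and has geometrically small probability. Hence both sums are integrable for small $\eta$. The last sum is independent of $R$, and Jensen's inequality conditionally on $R$ finishes the proof. □

**4. Proofs.**

PROOF OF THEOREM 1.1. Put $\bar G(y,z)=G(y,z)-G(y,0)$ and fix $\mathbf v\in U\setminus\{\boldsymbol\theta\}$. Let $\psi(z)=\min(1,(M+1-|z|)^+)$ and

$$\varphi(y,z)=\psi(z)\bar G(y,z)+(1-\psi(z))H(y)(1+|z|).$$

Then $\varphi\ge\bar G$ by (1.9), and $\varphi$ satisfies the conditions of Lemma 3.3. By (1.10) and Lemma 3.2, $E\varphi(\varepsilon_0,\ell_0(\mathbf v))<0$ for large $M$. Fix such an $M$. For $|\mathbf u-\mathbf v|\le t$, (3.1) gives

$$\sum_{k\le n}\bar G(\varepsilon_k,\hat\ell_k(\mathbf u))\le\sum_{k\le n}\varphi(\varepsilon_k,\ell_k(\mathbf v))+Kt^\mu\sum_{k\le n}H(\varepsilon_k)\Lambda_k^\mu+KB^*.$$

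For small $t$, Lemma 3.3 shows that the right side is below $-cn$ outside an event of probability $O(\lambda_n)$. Finitely many such balls cover $\{\mathbf v\in U:|\mathbf v-\boldsymbol\theta|\ge\eta\}$. At $\mathbf u=\boldsymbol\theta$ the left side is at least $-B$, and $P\{B\ge cn\}\le K\iota(n)$ by Lemma 3.4. □

We next compare $W_n=\zeta_1+\dots+\zeta_n$ with $W_n^*=\zeta_1^*+\dots+\zeta_n^*$. Write $\zeta_k=e_kP_k$. Then $P_k$ is regular and $EP_0P_0^T$ is nonsingular. For a function $f$, $\|f\|$ is the supremum norm and $\|D^jf\|$ is the largest supremum norm of a $j$th order derivative along unit vectors.

The first lemma uses Lindeberg's method for dependent variables; compare Dedecker, Merlevède and Rio (2009).

LEMMA 4.1. *If $f$ and its first three derivatives are bounded and continuous, then $|Ef(W_n)-Ef(W_n^*)|\le Kn\|D^3f\|$.*

PROOF. Let $f_k(x)=Ef(x+\zeta_{k+1}^*+\dots+\zeta_n^*)$ and $\Psi_k(x,v)=Ef_k(x+e_0v)$. Since $Ee_0=0$,

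$$\nabla_x\nabla_v\Psi_k(x,v)=E\big[e_0\{D^2f_k(x+e_0v)-D^2f_k(x)\}\big],$$

which has norm at most $|v|\,\|D^3f\|$. Put $W_i=0$ for $i\le0$. Telescoping twice,

$$Ef(W_n)-Ef(W_n^*)=\sum_{k=1}^n\sum_{j\ge1}E\{\Psi_k(W_{k-1},P_k^{[j]})-\Psi_k(W_{k-1},P_k^{[j-1]})\}.$$

The $(k,j)$ term vanishes if $W_{k-1}$ is replaced by $W_{k-1-j}$, because $P_k^{[j]}$ and $P_k^{[j-1]}$ have the same law and are independent of $W_{k-1-j}$. So this term is at most

$$2\|D^3f\|\,\|W_{k-1}-W_{k-1-j}\|_2\,\|P_0\|_4\,\|P_k^{[j]}-P_k^{[j-1]}\|_4$$

in absolute value. The $L^2$ norm is $O(j^{1/2})$ and the last factor decays geometrically. □

Let $\mathcal F$ be the space of bounded continuous real functions whose distributional Fourier transform is supported in the ball of radius $t_0$. The number $t_0$ will be fixed in Lemma 4.3. This space is closed under differentiation and under convolution with finite measures. Bernstein's inequality states that $\|Df\|\le t_0\|f\|$ on $\mathcal F$.

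LEMMA 4.2. *Let $v_1,\dots,v_N$ be independent, identically distributed vectors with $Ev_1v_1^TI\{|v_1|\le M\}\ge2c\mathbf I$. Let $\varsigma_1,\dots,\varsigma_N$ be independent fair signs, independent of the $v_i$. If $t_0$ is small in terms of $M$ and $c$, then for $j\le6$ and $f\in\mathcal F$,*

$$\Big\|D^jE\Big[f\Big(\cdot+\sum\varsigma_iv_i\Big)\,\Big|\,v_1,\dots,v_N\Big]\Big\|\le\Gamma_j\|f\|,$$

*where $\Gamma_j$ does not depend on $f$ and $\|\Gamma_j\|_2\le KN^{-j/2}$. Here $K$ depends only on $M$, $c$, $t_0$ and the dimension.*

PROOF. First let the $v_i$ be nonrandom, with $|v_i|\le M$ and $\sum v_iv_i^T\ge cN\mathbf I$. Let $S=\sum\varsigma_iv_i$ and $F=Ef(\cdot+S)$, and define $F_i$ likewise without the $i$th summand. Then $F(x)=\{F_i(x+v_i)+F_i(x-v_i)\}/2$, so Bernstein's inequality gives $\|D(F-F_i)\|\le Mt_0\|DF_i\|$. If $Mt_0\le1/2$, then $\|DF_i\|\le2\|DF\|$, and Taylor's formula yields

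$$\big|E\varsigma_if(x+S)-v_i^T\nabla F(x)\big|=\Big|\frac{F_i(x+v_i)-F_i(x-v_i)}2-v_i^T\nabla F(x)\Big|\le3M^2t_0\|DF\|.$$

Multiplying by $v_i$, summing, and using $E|S|\le MN^{1/2}$, we get

$$cN\|DF\|\le MN^{1/2}\|f\|+3NM^3t_0\|DF\|.$$

For $t_0\le c/(6M^3)$ this gives $\|DF\|\le KN^{-1/2}\|f\|$.

In the random case, form $j$ groups of $\lfloor N/j\rfloor$ indices. By Hoeffding's inequality, outside an event of exponentially small probability the vectors $v_iI\{|v_i|\le M\}$ of every group satisfy the assumption above. Use one group for each derivative. Averaging over the remaining signs does not increase the norm. On the exceptional event take $\Gamma_j=t_0^j$. □

In the next proof we condition on all but a sparse set of innovations, a device related to those of Götze and Hipp (1983) and Jirak (2016). This loses logarithmic factors, which we remove with Lemma 4.1.

LEMMA 4.3. *There is $t_0>0$ such that for all $f\in\mathcal F$,*

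$$\|D^jEf(\cdot+W_n^*)\|\le Kn^{-j/2}\|f\|\quad(j\le4),\qquad\|D^jEf(\cdot+W_n)\|\le Kn^{-j/2}\|f\|\quad(j\le3).$$

PROOF. Generate each $\zeta_i^*$ by letting a fair sign choose between two independent copies. The first claim follows from Lemma 4.2, with $v_i$ equal to half the difference of the copies.

For the second claim we may take $n$ large and $\|f\|=1$. Let $m=\lceil(\log n)^2\rceil$ and $\bar\zeta_k=e_kE(P_k\mid\varepsilon_{k-1},\dots,\varepsilon_{k-m})$. Then $\|\zeta_k-\bar\zeta_k\|_2$ is smaller than any power of $1/n$. Since the derivatives of $f$ are bounded, passing between $\zeta_k$ and $\bar\zeta_k$ causes negligible errors. With $l=\lfloor n/2\rfloor$, let $W'$, $W^\circ$ and $W''$ be the sums of $\bar\zeta_k$ over $[1,l]$, $(l,l+m]$ and $(l+m,n]$.

At each of the $N\asymp n/m$ sites $k_i=(2m+1)i\le l-m$, $i\ge1$, generate $\varepsilon_{k_i}$ by letting a fair sign $\varsigma_i$ choose between two independent copies. Then $W'-\sum\varsigma_iv_i$, $W^\circ$ and $W''$ do not depend on the signs. Here the $v_i$ are independent copies of

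$$v^{(m)}=\frac12\sum_{0\le k\le m}(\bar\zeta_k-\bar\zeta_k^\dagger),$$

and $\dagger$ means that $\varepsilon_0$ is replaced by an independent copy.

By regularity, $v^{(m)}$ converges in $L^2$ to $v=\frac12\sum_{k\ge0}(\zeta_k-\zeta_k^\dagger)$. The terms of this series are orthogonal, so $Evv^T\ge\frac12EP_0P_0^T$. Hence Lemma 4.2 applies with $M$ and $c$ independent of large $m$. This fixes $t_0$.

Let $g$ be a derivative of $f$ of order $j\le3$ along unit vectors. Averaging over the signs first,

$$|Eg(x+W'+W^\circ+W'')-Eg(x+W'+W'')|\le E\Gamma_{j+1}|W^\circ|\le K(m/n)^{(j+1)/2}m^{1/2}.$$

The function $g_1=Eg(x+W'+\cdot)$ satisfies $\|D^3g_1\|\le K(m/n)^{(j+3)/2}$. Since $W''$ is independent of $W'$, Lemma 4.1 gives

$$|Eg(x+W'+W'')-Eg_1(W^*_{n-l-m})|\le Kn(m/n)^{(j+3)/2}.$$

Both errors are $o(n^{-j/2})$, and $|Eg_1(W^*_{n-l-m})|\le Kn^{-j/2}$ by the first claim. □

Let $\Theta$ be independent of everything else, with a Schwartz density whose Fourier transform is supported in the ball of radius $t_0$. For bounded measurable $\varphi$, the function $E\varphi(\cdot+\Theta)$ belongs to $\mathcal F$.

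LEMMA 4.4. *If $\|DEf(\cdot+W)\|\le L\|f\|$ for all $f\in\mathcal F$, then $P\{\operatorname{dist}(W,\partial C)\le t\}\le KL(t+1)$ for all convex $C$ and $t\ge0$.*

PROOF. Taking $f=E\varphi(\cdot+\Theta)$ shows that the density $\pi$ of $W+\Theta$ satisfies $\int|\partial_i\pi|\le L$. Let $\phi$ be the signed distance to $\partial C$, negative inside $C$. It is convex, and $|\nabla\phi|=1$ almost everywhere. By convexity, the integral of $|\partial_i\phi|I\{|\phi|\le t\}$ over any line in the $i$th coordinate direction is at most $4t$. On almost every such line, $\sup\pi\le\frac12\int|\partial_i\pi|\,dx_i$. Thus

$$P\{|\phi(W+\Theta)|\le t\}\le\sum_i\int_{|\phi|\le t}|\partial_i\phi|\,\pi\le KLt.$$

Apply this with $t+a$ in place of $t$, where $P\{|\Theta|\le a\}\ge1/2$. □

LEMMA 4.5. *Let $Q_1\ge0$ be a function of $\{\varepsilon_j,j\le2n/3\}$ and $Q_2\ge0$ a function of $\{\varepsilon_j,j>n/3\}$. If a random vector $W$ satisfies $|W-W_n|\le Q_1+Q_2$ on an event $\Omega$, then*

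$$\sup_C|P\{W\in C\}-P\{W_n^*\in C\}|\le Kn^{-1/2}+K\sum_{i=1,2}E\min(1,n^{-1/2}Q_i)+P(\Omega^c).$$

PROOF. Split $[1,n]$ at $n/3$ and $2n/3$ into blocks $I_1,I_2,I_3$, and take two independent copies $\varepsilon'$, $\varepsilon''$ of the innovations. Form $\zeta_k'$ by using $\varepsilon_j'$ for $j\le n/3$, and $\zeta_k''$ by using $\varepsilon_j''$ for $j\le2n/3$. The sums

$$S_1=\sum_{I_1}\zeta_k,\qquad S_2=\sum_{I_2}\zeta_k',\qquad S_3=\sum_{I_3}\zeta_k''$$

are independent, and $S_i$ is distributed as $W_{|I_i|}$. With $S=S_1+S_2+S_3$,

$$W_n-S=\sum_{I_2}(\zeta_k-\zeta_k')+\sum_{I_3}(\zeta_k'-\zeta_k'')+\sum_{I_3}(\zeta_k-\zeta_k')=:D_1+D_2+D_3.$$

By regularity, $E|D_1|+E|D_2|\le K$ and $E|D_3|$ is exponentially small.

Put $\bar Q_1=Q_1+|D_1|+|\Theta|+1$ and $\bar Q_2=Q_2+|D_2|$. On $\Omega\cap\{|D_3|\le1\}$, if exactly one of $W$ and $S+\Theta$ lies in $C$, then

$$\operatorname{dist}(S,\partial C)\le2\bar Q_1\quad\text{or}\quad\operatorname{dist}(S,\partial C)\le2\bar Q_2.$$

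Now $S_3$ is independent of $(S_1,S_2,\bar Q_1)$, and $S_1$ is independent of $(S_2,S_3,\bar Q_2)$. By Lemmas 4.3 and 4.4, applied conditionally, these two events have probabilities at most $KE\min(1,n^{-1/2}(1+\bar Q_i))$, $i=1,2$.

Next, $P\{S+\Theta\in C\}=Ef(S)$, where $f(x)=P\{x+\Theta\in C\}$ belongs to $\mathcal F$. Replace the $S_i$ one at a time by sums of independent copies of $\zeta_0$. At each step, averaging over the other two blocks gives a test function with third derivatives $O(n^{-3/2})$, by Lemma 4.3. So Lemma 4.1 yields $|Ef(S)-Ef(W_n^*)|\le Kn^{-1/2}$. Finally, $|Ef(W_n^*)-P\{W_n^*\in C\}|\le Kn^{-1/2}$ by Lemma 4.4. □

PROOF OF THEOREM 1.2. Fix $\eta$ as in (3.4) and Lemma 3.4. Let

$$L_n(\mathbf u)=\frac1n\sum_{k\le n} G(\varepsilon_k,\ell_k(\mathbf u)),\qquad\mathbf J=\tfrac14EG_2(\varepsilon_0,0)\mathbf A.$$

Then $L_n'(\boldsymbol\theta)=-\mathbf JW_n/n$, and

$$V=L_n''(\boldsymbol\theta)-\mathbf J=\frac1n\sum_{k\le n}\big\{\tfrac14G_2(\varepsilon_k,0)X_kX_k^T+\xi_k\ell_k''(\boldsymbol\theta)-\mathbf J\big\}$$

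is covered by Lemma 3.3. For a small $c_1$ and a large $K_0$, the event

$$\Omega_n=\Big\{|V|\le c_1,\ n^{-1}\sum_{k\le n}H(\varepsilon_k)\Lambda_k^\mu\le K_0\Big\}$$

has probability $1-O(\lambda_n)$. On $\Omega_n$ the third derivatives of $L_n$ are bounded on $U_\eta$, by (1.8) and (3.4).

Write $\mathbf d=\hat{\boldsymbol\theta}_n-\boldsymbol\theta$. If $|\mathbf d|\le\eta$, then $\hat L_n'(\hat{\boldsymbol\theta}_n)=\mathbf 0$, so $\tilde B:=n|L_n'(\hat{\boldsymbol\theta}_n)|\le\sum_{k\le n}B_k$. On $\Omega_n$, Taylor's formula then gives

$$|n\mathbf d-W_n|\le K(n|V||\mathbf d|+n|\mathbf d|^2+\tilde B).$$

If $c_1$ and $\eta_1\le\eta$ are small, it follows that on $\Omega_n\cap\{|\mathbf d|\le\eta_1\}$,

$$n|\mathbf d|\le K(|W_n|+\tilde B),\qquad|n\mathbf d-W_n|\le K(|V||W_n|+|W_n|^2/n+\tilde B).\tag{4.1}$$

The second inequality follows from the first by treating $\tilde B\le|W_n|$ and $\tilde B>|W_n|$ separately.

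Put $S=n^{-1/2}W_n$. Write $S=S_1+S_2$ and $V=V_1+V_2$ by splitting the sums at $n/2$. Since $\lambda_n\ge1/n$, (4.1) gives

$$n^{-1/2}|n\mathbf d-W_n|\le K(F_1+F_2+n^{-1/2}\tilde B),\qquad F_i=\lambda_n^{-1/2}|V_i|^2+\lambda_n^{1/2}|S_i|^2.$$

By Lemma 3.3 and $E|S_i|^2\le K$, we have $E\min(1,F_i)\le K\lambda_n^{1/2}$.

The variable $\min(1,F_2)$ is a Lipschitz function of $(V_2,S_2)$, with constant $O(n^{1/4})$. Replacing the innovations with indices $j\le n/3$ by copies changes $(V_2,S_2)$ by an exponentially small amount in $L^1$. Hence

$$F_2^\circ=E\{\min(1,F_2)\mid\varepsilon_j,\ j>n/3\}$$

satisfies $F_2\le F_2^\circ+n^{-1/2}$ outside an event of probability $O(\lambda_n^{1/2})$.

Apply Lemma 4.5 with $W=n\mathbf d$ and

$$Q_1=K\Big(n^{1/2}F_1+\sum_{k\le n/2}B_k+2\Big),\qquad Q_2=Kn^{1/2}F_2^\circ.$$

By the bounds above, Lemma 3.4 and Theorem 1.1, all resulting terms are $O(\lambda_n^{1/2}+\iota_n)$. □

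The remaining proofs use the well-known homogeneity of $w_k$ in $(x,s_1,\dots,s_p)$. With $\mathbf a=(\omega,\alpha_1,\dots,\alpha_p,0,\dots,0)^T$ and $\mathbf b=EX_0$, it gives

$$\mathbf a^TX_k=1,\qquad\mathbf A\mathbf a=\mathbf b,\qquad\mathbf a^Tw_k''(\boldsymbol\theta)\mathbf a=0.\tag{4.2}$$

PROOF OF THEOREM 1.3. Let $\Delta_n^*$ be the convex set distance between $n^{-1/2}W_n^*$ and its normal limit. By Theorem 1.2, it suffices to show that

$$c\delta_n-K/n\le\Delta_n^*\le K(\delta_n+n^{-1/2}).$$

Both arguments are classical in form. For the upper bound, Lemma 4.4 lets us replace the indicator of $C$ by $P\{\cdot+\Theta\in C\}$. Exchange the $\zeta_k^*$ one by one for normal vectors with the same covariance. At each step, at least $(n-1)/2$ of the other summands are of one kind. Averaging over them gives a test function $g$ with $\|D^jg\|\le Kn^{-j/2}$ for $j\le4$.

Expand $g(e_0P_0)$ with a fourth order remainder on $\{|e_0|\le n^{1/2}\}$. On the complement, it differs from its second order Taylor polynomial by at most $Kn^{-1}e_0^2|P_0|^2$. Since $e_0$ and $P_0$ are independent, each exchange costs at most $K(\delta_n/n+n^{-3/2})$. This proves the upper bound.

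By (4.2), $\mathbf b^T\zeta_k$ is a nonzero constant multiple of $e_k$. So $\Delta_n^*$ dominates the Kolmogorov distance between $n^{-1/2}\sum e_k$ and the standard normal law. Put $x=n^{-1/2}e_0$ and

$$\psi_n(t)=nE(e^{itx}-1-itx+t^2x^2/2).$$

For $1\le t\le2$ we have $\psi_n(t)=O(\delta_n)$ and

$$(Ee^{itx})^n=e^{-t^2/2}(1+\psi_n(t))+O(\delta_n^2+1/n).$$

Let $m\ge0$ be a nonzero smooth function supported in $[1,2]$, and integrate against $m(t)e^{t^2/2}$. Its Fourier transform has bounded variation, so

$$\Big|\int m\psi_n\Big|\le K(\Delta_n^*+\delta_n^2+1/n).$$

Since $\cos tx-1+t^2x^2/2\ge c\min(x^2,x^4)$, the real part controls the first and third terms of $\delta_n$. Since $\sin tx-tx=-t^3x^3I\{|x|\le1\}/6+O(\min(x^2,x^4))$, the imaginary part then controls the second. As $\delta_n\to0$, the lower bound follows. □

PROOF OF THEOREM 1.4. Here $\nu=2$ and $\lambda_n=O(1/n)$. Let

$$\pi_n=E\{\varepsilon_0^4\min(1,n^{-1/2}\varepsilon_0^2)\}.$$

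Then $\delta_n+n^{-1/2}\le K\pi_n$, so the upper bound follows from Theorem 1.3.

For the lower bounds we keep $V$, $S$, $\tilde B$ and $\Omega_n$ from the proof of Theorem 1.2. Put $\chi_k=\varepsilon_k^2-1$, $s^2=E\chi_0^2$ and

$$T=n^{1/2}(\hat{\boldsymbol\theta}_n-\boldsymbol\theta),\qquad Z_n=n^{-1/2}\sum_{k\le n}\chi_k,\qquad Y=n^{-1/2}\sum_{k\le n}(X_k-\mathbf b).$$

Then $S=n^{-1/2}\mathbf A^{-1}\sum\chi_kX_k$ and $\mathbf b^TS=Z_n$. The variable $Q=1+|S|^2+|Y|^2+n|V|^2$ has bounded expectation. Let

$$C_n=\sum_{k\le n}\Big(\frac{y_k^2}{\hat w_k(\hat{\boldsymbol\theta}_n)}-\frac{y_k^2}{w_k(\hat{\boldsymbol\theta}_n)}\Big),$$

a sum of nonnegative terms.

If $\hat{\boldsymbol\theta}_n\in U_\eta$, differentiating $\hat L_n$ along the common rescaling of $(x,s_1,\dots,s_p)$ gives $\sum y_k^2/\hat w_k(\hat{\boldsymbol\theta}_n)=n$. By Taylor's formula this becomes

$$n^{1/2}(\mathbf b^TT-Z_n)=C_n-(Y+\mathbf AS)^TT+T^T\mathbf M_nT.\tag{4.3}$$

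Here $\mathbf M_n$ is half the Hessian of $n^{-1}\sum y_k^2/w_k$ at a point between $\boldsymbol\theta$ and $\hat{\boldsymbol\theta}_n$. By (3.4), it is bounded on $\Omega_n$.

*Step 1: $\Delta_n\ge c(\pi_n+\iota_n)-Kn^{-1/2}$.* We show that heavy tails and initial values both reduce the left tail of $\mathbf b^TT$, so their effects cannot cancel. The event

$$\Omega_n'=\Omega_n\cap\Big\{Q\le n^{1/2},\ \max_{k\le n}\log\Lambda_k\le(\log n)^2\Big\}$$

has probability $1-O(n^{-1/2})$. Work on $\Omega_n'\cap\{|T|\le n^{1/4}\}$, with $n$ large. Write the difference of the $k$th scores as

$$\{G_1(\varepsilon_k,\hat\ell_k)-G_1(\varepsilon_k,\ell_k)\}\hat\ell_k'+G_1(\varepsilon_k,\ell_k)(\hat\ell_k'-\ell_k').$$

By (3.2) and (3.4), $\tilde B\le K(\log n)^2C_n+KB^*$. By (4.1), either $|T|\le KQ^{1/2}$ or $|T|\le Kn^{-1/2}\tilde B$. So the last two terms of (4.3) are together bounded in absolute value by

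$$K(Q^{1/2}+|T|)|T|\le KQ+Kn^{-1/4}\tilde B\le KQ+B^*+C_n/2.$$

If $r$ is fixed, then $\hat w_1(\hat{\boldsymbol\theta}_n)\le K\hat w_1(\boldsymbol\theta)$, and the first term of $C_n$ is at least $c\varepsilon_1^2R^2-K\varepsilon_1^2\Lambda_1^\mu$. Thus

$$\mathbf b^TT\ge Z_n+n^{-1/2}(c_2\varepsilon_1^2R^2-Q'),\qquad Q'\ge0,\quad EQ'\le K,\tag{4.4}$$

with $c_2>0$. If $r_n/\log n\to\infty$, we use (4.4) with $c_2=0$. This suffices because then $\iota_n=O(n^{-1/2})$.

Let $\Phi$ be the standard normal distribution function, $\varphi(x)=1-\Phi(2+x/s)$, and $Z$ a $N(0,s^2)$ variable. The function $\varphi(\mathbf b^Tx)I\{|x|\le n^{1/4}\}$ takes values in $[0,1]$ and has convex upper level sets. Since $\varphi$ is decreasing and Lipschitz, (4.4) gives

$$E\varphi(Z)-\Delta_n\le E\varphi(Z_n+c_2n^{-1/2}\varepsilon_1^2R^2)+Kn^{-1/2}.$$

The sequence $Z_n'=Z_n-n^{-1/2}\chi_1$ is tight and independent of $\varepsilon_1^2R^2$. Tightness and $\varphi'<0$ give $E\varphi(Z_n'+t)\le E\varphi(Z_n')-c\min(1,t)$ for $t\ge0$. As $\varepsilon_1$ and $R$ are independent, we obtain

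$$E\varphi(Z)-\Delta_n\le E\varphi(Z_n)-c\iota_n+Kn^{-1/2}.\tag{4.5}$$

For a function $F$, let $\mathcal RF(x)=F(x)-F(0)-xF'(0)-x^2F''(0)/2$. Lindeberg's replacement gives

$$E\varphi(Z_n)-E\varphi(Z)=\sum_{k\le n}E\,\mathcal RF_{nk}(n^{-1/2}\chi_0)+O(n^{-1/2}),$$

where $F_{nk}$ is $\varphi$ averaged over the other $n-1$ summands of the $k$th hybrid sum. By the central limit theorem, $F_{nk}$ and its first three derivatives converge, uniformly in $k$ and $x$, to those of

$$F(x)=E\varphi(x+Z)=1-\Phi\big((2+x/s)/\sqrt2\big).$$

Thus $|\mathcal RF_{nk}(x)-\mathcal RF(x)|\le o(1)\min(x^2,|x|^3)$. Since $F'''<0$ on $[0,\infty)$, we have $\mathcal RF(x)\le-c\min(x^2,x^3)$ for $x\ge0$. Negative values of $\chi_0$ are bounded and contribute $O(n^{-1/2})$ in total. Hence

$$E\varphi(Z_n)\le E\varphi(Z)-c\pi_n+Kn^{-1/2}.$$

With (4.5), this completes Step 1.

Now $n^{1/2}\pi_n\uparrow E\varepsilon_0^6$, and $n^{1/2}\iota_n\uparrow ER^2$ for fixed $r$. So only the following assertion remains to be proved.

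*Step 2: if $E\varepsilon_0^6<\infty$, $\iota_n=O(n^{-1/2})$ and $E\chi_0^3\ne0$, then $\Delta_n\ge cn^{-1/2}$ for large $n$.* By Theorem 1.1 and (4.1),

$$n^{1/2}|T-S|\le K(Q+B)\tag{4.6}$$

outside an event of probability $O(1/n)$.

For fixed $r$, Lemma 3.4 gives $EB<\infty$. By homogeneity, the $k$th term of $C_n$ is at most $KB_k$ when $\hat{\boldsymbol\theta}_n\in U_\eta$. So $C_n$ converges in probability to the integrable variable

$$C_\infty=\sum_{k\ge1}\big(y_k^2/\hat w_k(\boldsymbol\theta)-\varepsilon_k^2\big).$$

For growing $r$, we may replace $B$ by $B^*$ in (4.6). Then $EB^*\to0$, and $C_n\to C_\infty=0$ in probability.

The summands of $(Z_n,S,Y,n^{1/2}V)$ can be approximated geometrically fast in $L^2$ by functions of finitely many innovations. By the central limit theorem for such sequences [Billingsley (1968), Theorem 21.1], this vector converges, together with its second moments, to a centered normal vector $(Z,S_\infty,Y_\infty,V_\infty)$. In particular, $Q$ is uniformly integrable.

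The convergence holds jointly with $C_\infty$, and the limit is independent of $C_\infty$. Indeed, the normalized sums are within $o_P(1)$ of functions of $\{\varepsilon_j,\ j>n^{1/2}\}$.

By (3.4) and Lemma 3.3, $\mathbf M_n\to\mathbf A-\mathbf M$ in probability, where $\mathbf M=E\{w_0''(\boldsymbol\theta)/(2\sigma_0^2)\}$. Hence the right side of (4.3) converges, jointly with $Z_n$, to

$$\Pi=C_\infty-Y_\infty^TS_\infty-S_\infty^T\mathbf MS_\infty.$$

By (4.2), $S_\infty-Z\mathbf a$ is independent of $Z$, while $Y_\infty^T\mathbf a=0$ and $\mathbf a^T\mathbf M\mathbf a=0$. It follows that $E(\Pi\mid Z)$ is constant.

Choose a real function $f$, with a smooth compactly supported Fourier transform, such that $Ef'(Z)=0\ne Ef'''(Z)$. By (4.6) and uniform integrability,

$$n^{1/2}\{Ef(\mathbf b^TT)-Ef(Z_n)\}\to E\{f'(Z)\Pi\}=0.$$

Expanding the characteristic function of $Z_n$ on a compact interval gives

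$$n^{1/2}\{Ef(Z_n)-Ef(Z)\}\to\tfrac16E\chi_0^3\,Ef'''(Z)\ne0.$$

Since $|Ef(\mathbf b^TT)-Ef(Z)|\le\Delta_n\int|f'|$, the proof is complete. □
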